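\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}

\title[A short proof of nondegeneracy]{A short proof of nondegeneracy
for stable one-phase free boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Kamburov and Wang that
stable classical solutions of the one-phase free boundary problem are
nondegenerate in every dimension. Stability is tested once, with a
truncated power of the gradient. Two integrations by parts then take the
place of the integral estimate for the mean curvature, the Michael--Simon
inequality and the De Giorgi iteration.
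\end{abstract}

\maketitle

\section{Introduction}

Let $D$ be a domain in $\R^n$, $n\geq 2$. This note concerns continuous
functions $u:D\to[0,\infty)$ that solve the one-phase free boundary problem
\begin{equation}\label{eqn}
\left\{
\begin{aligned}
\Delta u&=0 &&\text{in } \Omega:=\{x\in D: u(x)>0\},\\
|\nabla u|&=1 &&\text{on } F:=\partial\Omega\cap D.
\end{aligned}\right.
\end{equation}
A solution is \emph{classical} if the free boundary $F$ is a smooth
hypersurface, $\Omega$ lies locally on one side of it, and $u|_\Omega$ is
smooth up to $F$. We write $\mu:=\cH^{n-1}\lfloor_F$ for the area measure
of the free boundary.

Problem \eqref{eqn} describes the critical points of the energy
$\int_D(|\nabla u|^2+1_{\{u>0\}})\,dx$ of Alt and Caffarelli \cite{AC}.
To blow up a solution at a point of $F$, one needs to know that it grows
linearly away from that point. The upper bound comes from a Lipschitz
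estimate, which all classical solutions satisfy. The lower bound, called
\emph{nondegeneracy}, can be expressed as $\mu(B_r(x))\geq cr^{n-1}$ for
$x\in F$. It holds for minimizers \cite{AC}, but the equation alone gives
no uniform constant $c$: for each $\delta>0$ there is a radial solution
$u_\delta$ in $\R^n$ with zero set $\overline{B_\delta}$.

A classical solution is \emph{stable} if the second variation of the energy
is nonnegative, that is (see \cite{CJK}), if
\begin{equation}\label{stability}
\int_F H\phi^2\,d\mu\leq\int_\Omega|\nabla\phi|^2\,dx
\qquad\text{for all }\phi\in C_0^\infty(D).
\end{equation}
Here $H=\operatorname{div}(\nabla u/|\nabla u|)$ is the mean curvature of
$F$. Our purpose is to give a short proof of the following result.

\begin{thm}[Kamburov and Wang {\cite[Theorem 1.1]{KW}}]\label{main}
For every $n\geq2$ there is $\varepsilon(n)>0$ such that each stable
classical solution of \eqref{eqn} in $B_1\subset\R^n$ satisfies
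\[
\mu(B_r(x))\geq\varepsilon(n)\,r^{n-1}
\qquad\text{for all } x\in F\cap B_{1/4},\ r\in(0,1/4).
\]
\end{thm}

Kamburov and Wang used this theorem to reduce local curvature estimates to
the flatness of entire stable solutions, which they verified for $n=2$.
Flatness has since been proved for $n=3$ in \cite{CFFS}, and for
$4\leq n\leq6$ in the preprints \cite{FRS,LZ}. For nondegeneracy itself,
recent works such as \cite{BK} and the survey \cite{FR} refer to
\cite{KW}, and we know of no other proof of Theorem \ref{main}.

The argument in \cite{KW} rests on an $L^1$ bound for $H$. To obtain it, the
authors subtract from $u$ its harmonic replacement, estimate the negative
part of $H$ separately, and apply stability twice, the first time to control
a Hessian. The bound is then fed into the Michael--Simon inequality on $F$
and a De Giorgi iteration.

The proof below needs no estimate for $H$ and no Sobolev inequality. We test
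\eqref{stability} with a cut-off of
\begin{equation}\label{f}
f:=\Big(|\nabla u|^{1-\frac1n}-\frac1{2n}\Big)^+ .
\end{equation}
This function is subharmonic in $\Omega$, and its outer normal derivative on
$F$ equals $\frac{2n-2}{2n-1}Hf$. Because the factor is less than one, the
curvature term can be absorbed, whatever its sign. Because of the truncation,
$f$ is supported where $|\nabla u|\geq c$, and there the equation for $u$
gives a Poincar\'e inequality whose constant is small when $u$ is small.
Together these facts yield $\mu(B_{1/4})\leq C\mu(B_1)^{2-1/n}$ for the
rescalings of $u$, and the theorem follows by taking an infimum over the
scales.

The plan of proving a superlinear inequality for $\mu$ comes from \cite{KW},
and \eqref{height} below is a variant of the potential estimate made there.
Testing stability with $|\nabla u|$ goes back to Sternberg and Zumbrun
\cite{SZ}. The subharmonicity of powers of $|\nabla u|$ below one is due to
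Stein and Weiss \cite{SW}. Refined Kato inequalities, like the one behind it,
are combined with stability in \cite{SSY,JS} and also in \cite{KW}.
Bellettini \cite{B} used truncated test functions to derive Caccioppoli
inequalities on stable minimal hypersurfaces. What we add is the choice
\eqref{f} and its pairing with the Poincar\'e inequality just mentioned.

Section \ref{sec:proof} contains the proof of Theorem \ref{main}. For
completeness, the Appendix recalls the standard proof of the Lipschitz
estimate.

\section{Proof of Theorem \ref{main}}\label{sec:proof}

Throughout, $c$, $C$ and $C_i$ are positive constants depending only on $n$,
and $B_r:=B_r(0)$. The outer unit normal of $\Omega$ along $F$ is
$\nu=-\nabla u$. Since $\Delta u=0$ and $|\nabla u|=1$ there,
\begin{equation}\label{H}
H=-\nabla u\cdot\nabla|\nabla u|=\partial_\nu|\nabla u|\qquad\text{on }F.
\end{equation}

First we recall the lemma of Stein and Weiss.

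\begin{lem}\label{lem:SW}
If $v$ is harmonic, $\alpha>0$ and $\alpha\geq\frac{n-2}{n-1}$, then
$\Delta|\nabla v|^\alpha\geq0$ wherever $\nabla v\neq0$. In particular, this
holds for $\alpha=1-\frac1n$.
\end{lem}

\begin{proof}
Put $w=|\nabla v|$ and let $\lambda$ be an eigenvalue of $\nabla^2v$ of
largest modulus, so that $|\nabla w|\leq|\lambda|$. The other eigenvalues add
up to $-\lambda$, whence $\lambda^2\leq(n-1)(|\nabla^2v|^2-\lambda^2)$. Thus
$|\nabla^2v|^2\geq\frac n{n-1}|\nabla w|^2\geq(2-\alpha)|\nabla w|^2$.
As $w\Delta w=|\nabla^2v|^2-|\nabla w|^2$, we get
\[
\Delta w^\alpha
=\alpha w^{\alpha-2}\big(|\nabla^2v|^2-(2-\alpha)|\nabla w|^2\big)\geq0.
\qedhere
\]
\end{proof}

The next lemma is the heart of the matter. It bounds the area of a stable
free boundary by a high power of the height of the solution.

\begin{lem}\label{lem:key}
Let $u$ be a stable classical solution of \eqref{eqn} in $B_3$ with $0\in F$,
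and let $M:=\sup_{B_{1/2}}u$. Then
\[
\mu(B_{1/4})\leq CM^{2n-1}.
\]
\end{lem}

\begin{proof}
Let $z:=|\nabla u|^{1-1/n}$ and $f:=(z-\frac1{2n})^+$ on $\Omega\cup F$. Fix
$\eta\in C_0^\infty(B_{1/2})$ and set $\phi:=f\eta$.

The function $z$ is smooth away from the critical points of $u$, and $f$
vanishes near those points. Hence $f$ and $f\nabla z$ (taken to be $0$ where
$f=0$) are locally Lipschitz up to $F$, which justifies the integrations by
parts below. On $F$ we have $f=1-\frac1{2n}$. If we extend $f$ to $\{u=0\}$
by this constant, then $\phi$ is Lipschitz with compact support. Its
mollifications converge uniformly and in $H^1$, so \eqref{stability} holds
for $\phi$.

\medskip
{\bf Step 1. A Caccioppoli inequality from stability.}
By \eqref{H},
\[
\partial_\nu z=\Big(1-\frac1n\Big)H=\frac{2n-2}{2n-1}\,Hf\qquad\text{on }F.
\]
Also, $|\nabla\phi|^2-f^2|\nabla\eta|^2=\nabla f\cdot\nabla(f\eta^2)$ a.e.\
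in $\Omega$, and $\nabla f=1_{\{f>0\}}\nabla z$ a.e. We apply the divergence
theorem to $f\eta^2\nabla z$, then Lemma \ref{lem:SW}, then
\eqref{stability}:
\begin{align*}
\int_\Omega\big(|\nabla\phi|^2-f^2|\nabla\eta|^2\big)\,dx
&=\int_F f\eta^2\,\partial_\nu z\,d\mu
  -\int_{\Omega\cap\{f>0\}} f\eta^2\Delta z\,dx\\
&\leq\frac{2n-2}{2n-1}\int_F H\phi^2\,d\mu\\
&\leq\frac{2n-2}{2n-1}\int_\Omega|\nabla\phi|^2\,dx.
\end{align*}
Therefore
\begin{equation}\label{cacc}
\int_\Omega|\nabla\phi|^2\,dx\leq(2n-1)\int_\Omega f^2|\nabla\eta|^2\,dx.
\end{equation}

\medskip
{\bf Step 2. A Poincar\'e inequality from the equation.}
Apply the divergence theorem in $\Omega$ to $(M+u)\phi^2\nabla u$. Since
$u=0$ and $\partial_\nu u=-1$ on $F$, and $0\leq u\leq M$ on the support of
$\phi$,
\begin{align*}
M\int_F\phi^2\,d\mu+\int_\Omega|\nabla u|^2\phi^2\,dx
&=-2\int_\Omega(M+u)\,\phi\,\nabla u\cdot\nabla\phi\,dx\\
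&\leq\frac12\int_\Omega|\nabla u|^2\phi^2\,dx
 +8M^2\int_\Omega|\nabla\phi|^2\,dx.
\end{align*}
Move the first term of the last line to the left. We have $f\geq\frac12$ on
$F$, and $|\nabla u|\geq(2n)^{-n/(n-1)}$ at the points of $\Omega$ where
$\phi\neq0$. With \eqref{cacc}, this gives
\begin{equation}\label{combined}
M\int_F\eta^2\,d\mu+\int_\Omega f^2\eta^2\,dx
\leq C_1M^2\int_\Omega f^2|\nabla\eta|^2\,dx.
\end{equation}

\medskip
{\bf Step 3. Choice of the cut-off.}
Take $\eta=\zeta^n$, where $\zeta\in C_0^\infty(B_{1/2})$ is nonnegative,
$\zeta=1$ in $B_{1/4}$ and $|\nabla\zeta|\leq8$. Since
$st^{n-1}\leq s^n+t^n$ for $s,t\geq0$,
\[
C_1M^2|\nabla\eta|^2\leq C_2M^2\zeta^{2(n-1)}\leq(C_2M^2)^n+\eta^2 .
\]
When we insert this in \eqref{combined}, the integral of $f^2\eta^2$ cancels
and leaves
\[
M\mu(B_{1/4})\leq(C_2M^2)^n\int_{\Omega\cap B_{1/2}}f^2\,dx\leq CM^{2n}.
\]
The last inequality holds because $f\leq C$, by the Lipschitz estimate
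(Lemma \ref{lem:Lip}). Finally, $M>0$ because $0\in F$, and we may divide by
$M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Consider first $u$ and $M$ as in Lemma \ref{lem:key}. By the divergence
theorem, $\Delta u=\mu$ in the sense of distributions. Let $A(s)$ be the mean
of $u$ over $\partial B_s$. Then $A(0)=0$, and by Lemma \ref{lem:Lip} the
function $A$ is Lipschitz on $[0,1]$ with $|A'|\leq C$. Testing $\Delta u=\mu$
with radial functions shows that
\begin{equation}\label{mean}
A'(s)=\frac{\mu(B_s)}{\cH^{n-1}(\partial B_s)}
\qquad\text{for a.e. }s\in(0,1).
\end{equation}
Hence $0\leq A'(s)\leq CA'(s)^{1/n}\leq C\mu(B_1)^{1/n}s^{-1+1/n}$, and
integration gives $A\leq C\mu(B_1)^{1/n}$ on $[0,1]$. As $u$ is nonnegative
and subharmonic, the mean value inequality yields
\begin{equation}\label{height}
M\leq C\int_{B_1}u\,dx\leq C\mu(B_1)^{1/n}.
\end{equation}
By Lemma \ref{lem:key}, it follows that
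\begin{equation}\label{superlinear}
\mu(B_{1/4})\leq C\mu(B_1)^{2-\frac1n}.
\end{equation}

Now let $u$ and $x$ be as in the theorem, and put
\[
\theta(r):=r^{1-n}\mu(B_r(x)),\qquad m:=\inf_{0<r<1/4}\theta(r).
\]
Since $F$ is smooth, $\theta(r)$ has a finite positive limit as $r\to0$. As
$\mu(B_r(x))$ is nondecreasing in $r$, this implies $0<m<\infty$. For
$0<r<1/4$, the function $y\mapsto u(x+ry)/r$ is a stable classical solution
in $B_3$ with $0$ on its free boundary. So \eqref{superlinear} gives
\[
m\leq\theta(r/4)\leq C_3\,\theta(r)^{2-\frac1n}
\qquad\text{for all }r\in(0,1/4).
\]
Taking the infimum over $r$, we find $m\leq C_3m^{2-1/n}$. Thus
$m\geq C_3^{-n/(n-1)}=:\varepsilon(n)$.
\end{proof}

\begin{rmk}
Integrating \eqref{mean} around $x$ turns Theorem \ref{main} into the other
usual form of nondegeneracy: the mean of $u$ over $\partial B_r(x)$ is at
least $cr$, for the same $x$ and $r$.
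\end{rmk}

\begin{rmk}
Suppose that the right side of \eqref{stability} is multiplied by a constant
$\Lambda\geq1$ with $(n-2)\Lambda<n-1$. Choose $\alpha$ as in Lemma
\ref{lem:SW} and $a>0$ so that $\alpha\Lambda<1-a$, and take
$f=(|\nabla u|^\alpha-a)^+$. The factor absorbed in Step 1 becomes
$\alpha\Lambda/(1-a)<1$, so the same proof gives the theorem with
$\varepsilon=\varepsilon(n,\Lambda)$.

For $n\geq3$ this range of $\Lambda$ is optimal. Indeed, the radial solution
$u_\delta$ has $H=(n-1)/\delta$. With $g=|x|^{2-n}$, integrating
$\operatorname{div}(\phi^2\nabla g/g)\leq|\nabla\phi|^2$ over
$\{|x|>\delta\}$ gives
$\frac{n-2}{\delta}\int_F\phi^2\,d\mu\leq\int_\Omega|\nabla\phi|^2\,dx$.
So $u_\delta$ satisfies the weakened inequality with
$\Lambda=\frac{n-1}{n-2}$, while the area of its free boundary tends to zero
with $\delta$.
\end{rmk}

\appendix
\section{An auxiliary result}

The following estimate is well known (see \cite{AC,CS}) and does not involve
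stability.

\begin{lem}\label{lem:Lip}
If $u$ is a classical solution of \eqref{eqn} in $B_3$ and $0\in F$, then
$|\nabla u|\leq C$ in $\Omega\cap B_1$.
\end{lem}

\begin{proof}
Let $y\in\Omega\cap B_1$ and $d:=\operatorname{dist}(y,\{u=0\})\leq|y|<1$.
Then $B_d(y)\subset\Omega\cap B_2$, and there is a point
$q\in F\cap\partial B_d(y)$. By Harnack's inequality, $u\geq cu(y)$ on
$\partial B_{d/2}(y)$. Let $\psi$ be the radial harmonic function in the
annulus $B_d(y)\setminus\overline{B_{d/2}(y)}$ that equals $1$ on the inner
sphere and $0$ on the outer one. The maximum principle gives
$u\geq cu(y)\psi$ in the annulus, and both sides vanish at $q$.
Differentiating at $q$ in the direction of $y$, we obtain
\[
1=|\nabla u(q)|\geq cu(y)|\nabla\psi(q)|\geq\frac{u(y)}{Cd}.
\]
The gradient estimate for positive harmonic functions in $B_d(y)$ now gives
$|\nabla u(y)|\leq nu(y)/d\leq C$.
\end{proof}

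\end{document}
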